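\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Sharp limits of Fourier asymmetry on compact sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much bilateral Fourier decay a compact set inherits from a measure with unilateral decay. For pointwise decay we prove a sharp quantitative Rajchman theorem for supports. For example, unilateral decay $O(n^{-a})$, for any $a>0$, yields a probability measure on the same set with decay $o(1/\log|n|)$, and no faster rate can be guaranteed. In the scale $\ell^q$, $q\le 2$, only square summability is inherited: a set may support a function whose positive coefficients lie in every $\ell^r$, $r>0$, and be a set of uniqueness for any prescribed improvement of $\ell^2$. In particular, no entropy condition of Khrushchev's type is necessary in the unilateral $\ell^q$ problem.
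\end{abstract}

\section{Introduction}

\subsection{From unilateral to bilateral decay}

Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure $m$. For a compact set $E\subset\T$ we write $M(E)$ for the complex measures supported on $E$, and $\wh\mu(n)=\int e^{-inx}\,d\mu(x)$. Suppose that a nonzero $\mu\in M(E)$ has small coefficients at the positive frequencies. How small can the coefficients of a nonzero measure on $E$ be made at \emph{all} frequencies?

Limani and Persson \cite{LP} showed by an example that much decay can be lost. We find the exact loss, both for pointwise decay and for $\ell^q$ with $q\le2$. A special case of our first result reads as follows.

\begin{quote}
If $E$ supports a nonzero complex measure with $\wh\mu(n)=O(n^{-a})$ as $n\to+\infty$, for some $a>0$, then $E$ supports a probability measure with $\wh\nu(n)=o(1/\log|n|)$. This conclusion is best possible for every $a$.
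\end{quote}

For the general statement, let $0<\alpha<1$. A \emph{rate of order $\alpha$} is a continuous, concave, unbounded function $M:[0,\infty)\to[0,\infty)$ such that $M(0)=0$ and $M(t)/t^\alpha$ is non-increasing. Its \emph{conjugate rate} is
\[
L(s)=\sup_{t\ge0}\Bigl(M(t)-\frac ts\Bigr),\quad s>0,\qquad L(0)=0 .
\]

\begin{thm}\label{THM:LAW}
Let $M$ be a rate of order $\alpha$, with conjugate rate $L$.
\begin{enumerate}
\item[(i)] Suppose that a compact set $E$ supports a nonzero measure $\mu$ with $\wh\mu(n)=O(e^{-M(n)})$ as $n\to+\infty$. Then $E$ supports a probability measure $\nu$ such that
\begin{equation}\label{EQ:LAW}
\sum_{n\ge1}\bigl(L(n)-L(n-1)\bigr)\sup_{|l|\ge n}|\wh\nu(l)|<\infty .
\end{equation}
In particular, $\wh\nu(n)=o(1/L(|n|))$.
\item[(ii)] Let $\alpha<1/2$, and let $\varepsilon_n>0$ tend to $0$. There are compact sets $E$, with $m(E)$ as close to $1$ as we wish, which support a nonzero bounded function $f$ with $\wh f(n)=O(e^{-M(n)})$ as $n\to+\infty$, but no nonzero complex measure with $\wh\nu(n)=O(\varepsilon_{|n|}/L(|n|))$ as $|n|\to\infty$.
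\end{enumerate}
\end{thm}

The choices $M(t)=a\log(1+\log(1+t^{1/3}))$, $M(t)=3a\log(1+t^{1/3})$ and $M(t)=t^\alpha$ give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{unilateral decay}&\text{optimal bilateral decay}\\ \hline
(\log n)^{-a},\ a>0 & o(1/\log\log|n|)\\
n^{-a},\ a>0 & o(1/\log|n|)\\
\exp(-n^{\alpha}),\ 0<\alpha<1/2 & o(|n|^{-\alpha/(1-\alpha)})
\end{array}
\]
Part (i) applies to sets of Lebesgue measure zero as well, and a version of it holds for every decreasing majorant (Proposition~\ref{PROP:ANY}). The restriction on $\alpha$ in (ii) is needed. For $M(t)=\sqrt t$ we have $L(s)=s/4$, so \eqref{EQ:LAW} gives $\wh\nu\in\ell^1$, and $E$ contains an arc.

In the scale $\ell^q$ the answer is different. If $\{\wh\mu(n)\}_{n>0}\in\ell^q$ with $q\le2$, then $\mu$ is absolutely continuous by the F.~and M.~Riesz theorem. Hence $m(E)>0$, and $1_E$ has coefficients in $\ell^2$. Our second result says that this is all one can conclude. We measure improvements of square summability by the error of best $n$-term approximation,
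\[
e_n(\nu)=\inf_{\#\Lambda\le n}\Bigl(\sum_{l\in\Z\setminus\Lambda}|\wh\nu(l)|^2\Bigr)^{1/2}\in[0,\infty].
\]
Thus $\wh\nu\in\ell^2$ precisely when $e_n(\nu)\to0$.

\begin{thm}\label{THM:ASYM}
Let $\gamma_n>0$ tend to $0$, however slowly. There are compact sets $E$, with $m(E)$ as close to $1$ as we wish, such that:
\begin{enumerate}
\item[(i)] $E$ supports a nonzero $f\in L^\infty(\T)$ with
\[
\sum_{n>0}|\wh f(n)|^r<\infty\qquad\text{for every } r>0 .
\]
\item[(ii)] No nonzero $\nu\in M(E)$ satisfies $e_n(\nu)=O(\gamma_n)$.
\end{enumerate}
\end{thm}

\subsection{Background}

Rajchman \cite{Raj} proved that if the coefficients of a measure tend to zero on one side, then they do so on both. De~Leeuw and Katznelson \cite{dLK} gave a quantitative comparison of the two upper limits. Khrushchev and Peller \cite{PK} found the same symmetry for the convergence of $\sum|\wh\mu(n)|^2/|n|$. No \emph{rate} of pointwise decay passes from one side of a fixed measure to the other, as anti-analytic functions in $L^2$ show. For this reason one asks the question for supports.

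The known positive results for supports fall into two groups. The first concerns decay in quadratic mean. Kozma and Olevskii \cite{KO} proved a one-sided Frostman theorem. It shows, for instance, that unilateral decay $O(n^{-a})$ with $a\le1/2$ forces Hausdorff dimension at least $2a$. Bergqvist, Limani and Malman \cite{BLM} recently proved, by potential theory, that the unilateral and bilateral problems for measures coincide in weighted $\ell^2$ spaces, for a wide class of decreasing weights. These results give no pointwise decay.

The second group concerns sets of positive measure. By a theorem of Khrushchev \cite{Kh} (see also \cite{HJ,LM}), a compact set $E\ne\T$ supports a nonzero measure with unilateral decay faster than every power exactly when it has a compact subset $K$ with $m(K)>0$ and finite Beurling--Carleson entropy:
\begin{equation}\label{EQ:BC}
\sum_I|I|\log\frac1{|I|}<\infty .
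\end{equation}
Here $I$ runs through the components of $\T\setminus K$. When such a description is available, bilateral estimates can be read off from $1_K$. Theorem~\ref{THM:LAW}(i) needs no geometric description. It covers in particular the rates $n^{-a}$ with $a<1/2$, for which $E$ may be a null set.

On the negative side, uniqueness sets of positive measure for $\ell^q$, $q<2$, go back to Newman \cite{New}, Katznelson \cite{Kat} and Hirschman--Katznelson \cite{HK}. Unilateral uniqueness sets for Orlicz spaces close to $\ell^2$ appear in \cite{Lim}. Limani and Persson \cite{LP} constructed a set which satisfies \eqref{EQ:BC} and is a bilateral uniqueness set for every $\ell^q$, $q<2$. The analogue for $\ell^2$ with increasing weights $\rho$ such that $\rho(n)/\log n$ is unbounded was obtained in \cite{BLM}. That paper also shows where this method stops: \eqref{EQ:BC} implies
\[
\sum_n|\wh{1_K}(n)|^2\log(1+|n|)<\infty.
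\]
Theorem~\ref{THM:ASYM} passes this barrier. Its function $f$ decays on the positive side faster than every power only after rearrangement, and by the results just quoted this is unavoidable.

\subsection{Entropy conditions and the range $q>2$}

Theorem~\ref{THM:ASYM} covers Orlicz spaces, weighted spaces and entropy conditions at once.

\begin{cor}\label{COR:ALL}
Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Phi(t)/t^2\to\infty$ as $t\to0$. Let $\rho$ and $\vartheta$ be positive functions with $\rho(n)\to\infty$ as $n\to\infty$ and $\vartheta(t)\to\infty$ as $t\to0$. There is a compact set $E$ satisfying Theorem~\ref{THM:ASYM}(i) such that:
\begin{enumerate}
\item[(a)] Every nonzero $\nu\in M(E)$ has
\[
\sum_{n\in\Z}\Phi(|\wh\nu(n)|)=\infty\qquad\text{and}\qquad\sum_{n\in\Z}\rho(|n|)|\wh\nu(n)|^2=\infty .
\]
\item[(b)] For every compact $K\subset E$ with $m(K)>0$, the components $I$ of $\T\setminus K$ satisfy $\sum_I|I|\,\vartheta(|I|)=\infty$.
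\end{enumerate}
\end{cor}

By (b), a set can support a nonzero function whose Cauchy transform has an absolutely convergent Taylor series, and still violate any prescribed weakening of Khrushchev's condition.

For $q>2$ the set may be null, and the Riesz theorem gives nothing. A bilateral estimate nevertheless survives, in the form of a rearranged Hardy inequality.

\begin{thm}\label{THM:HARDY}
Suppose that $E$ supports a nonzero measure with $\{\wh\mu(n)\}_{n>0}\in\ell^q$ for some $q<\infty$. Then there are a probability measure $\nu$ on $E$ and a constant $C$ such that
\[
\sum_{k\ge1}\frac{|\wh\nu(n_k)|}{k}\le C
\]
for every sequence $n_1,n_2,\ldots$ of distinct positive integers.
\end{thm}

Unlike the first two theorems, this one is not claimed to be optimal. We do not know whether $\wh\nu$ can always be taken in $\ell^p$ for some finite $p$.

\subsection{Method and organization}

The positive results come from duality. If $E$ supports no probability measure with the desired decay, then some analytic polynomial $u$ with small coefficients has large real part on $E$. The function $e^{-u}$ is then small on $E$, has mean $1$, and sees only the non-negative frequencies of $\mu$. Exponentiating an analytic function is a classical device, used for the Riesz theorem and by McGehee, Pigno and Smith \cite{MPS}. Testing measures against analytic functions that are small on $E$ is Khrushchev's method of simultaneous approximation \cite{Kh}. Here the cost of the exponentiation turns out to be exactly the loss between the two problems.

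For Theorem~\ref{THM:ASYM} we construct a function which vanishes on an arc of length $2/k$ and whose positive spectrum lies in $k\Z$. Translating it by a multiple of $2\pi/k$ moves the arc and leaves the positive coefficients unchanged. We let the translation vary irregularly from point to point. This does not affect the positive side, but to a function with few large coefficients the short arcs look like a set of fixed measure.

Section~2 treats conjugate rates and an entropy criterion for unilateral decay. Section~3 proves Theorems~\ref{THM:LAW} and~\ref{THM:HARDY}. Section~4 contains the construction for Theorem~\ref{THM:ASYM} and the proof of Corollary~\ref{COR:ALL}.

Throughout, $\|g\|_{A_p}=\|\wh g\|_{\ell^p}$, and $\|\mu\|$ is the total variation norm. We fix a smooth function $\kappa\ge0$ on $\R$, supported in $(-1,1)$, with $\int_\R\kappa=1$.

\section{Entropy and unilateral decay at a given rate}

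\subsection{The conjugate rate}

\begin{lemma}\label{LEM:RATE}
Let $M$ be a rate of order $\alpha$, and put $\beta=\alpha/(1-\alpha)$.
\begin{enumerate}
\item[(a)] $L$ is continuous, non-decreasing, unbounded, and positive on $(0,\infty)$. Moreover,
\begin{equation}\label{EQ:DOUBLING}
L(\lambda s)\le\lambda^\beta L(s),\qquad \lambda\ge1,\ s>0 .
\end{equation}
\item[(b)] If $\sigma_k$ is chosen with $L(\sigma_k)=k$ for $k=1,2,\ldots$, then
\[
e^{-M(n)}\le\sum_{k\ge1}e^{1-k}e^{-n/\sigma_k},\qquad n\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $M(t)\le M(1)t^\alpha$ for $t\ge1$, and the reverse inequality for $t\le1$. Hence $0<L(s)<\infty$ for $s>0$. Clearly $L$ is non-decreasing and $L(s)\ge M(s)-1$. Since $\alpha(1+\beta)=\beta$,
\[
M(\lambda^{1+\beta}t)-\frac{\lambda^{1+\beta}t}{\lambda s}\le\lambda^\beta\Bigl(M(t)-\frac ts\Bigr).
\]
This gives \eqref{EQ:DOUBLING}, and with it continuity on $(0,\infty)$. Given $\delta>0$, concavity shows that $L(s)\le M(\delta)$ for $s\le\delta/M(\delta)$. Thus $L$ is continuous at $0$ too.

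(b) The right derivative of $M$ at $n$ is positive, since $M$ is concave and unbounded. Call it $1/s$. Then $M(n)=L(s)+n/s$. Choose $k$ with $k-1\le L(s)<k$. Then $s<\sigma_k$, so $M(n)\ge k-1+n/\sigma_k$.
\end{proof}

\subsection{A sufficient entropy condition}

The next lemma is a version of the sufficiency half of Khrushchev's theorem \cite{Kh}. Explicit constructions from outer functions were given in \cite{LM}. We include a proof in order to have the exact rate.

\begin{lemma}\label{LEM:ENTROPY}
Let $E\ne\T$ be compact with $m(E)>0$, and let $d(x)$ be the distance from $x$ to $E$. If
\[
\int_{\T\setminus E}L\bigl(2/d(x)\bigr)\,dx<\infty,
\]
then there is a function $f$ with $|f|=1_E$ and $|\wh f(n)|\le\sqrt2\,e^{-M(n)}$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $h$ be an outer function with $\log|h|=0$ on $E$ and $\log|h|=-2L(2/d)$ off $E$. We view $h$ as a bounded $2\pi$-periodic analytic function in the upper half-plane.

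Let $I$ be a component of $\T\setminus E$, let $x\in I$, and put $y=d(x)$. The interval $(x-y,x+y)$ lies in $I$, and $d\le2y$ on it. Its harmonic measure at $z=x+iy$ is $1/2$. Since $\log|h|\le0$ everywhere, $\log|h(z)|\le-L(1/y)$. By the definition of $L$,
\[
|h(z)e^{inz}|\le e^{-L(1/y)-ny}\le e^{-M(n)} .
\]
The curve $\{x+id(x):x\in I\}$ has length $\sqrt2\,|I|$ and the same endpoints as $I$. Cauchy's theorem, applied to $h(z+i\delta)e^{inz}$ with $\delta\downarrow0$, gives
\[
\Bigl|\int_Ih(x)e^{inx}\,dx\Bigr|\le\sqrt2\,|I|\,e^{-M(n)} .
\]
For $n\ge1$ the integral of $he^{inx}$ over $\T$ vanishes. Summing over $I$, we see that $f=\overline h\,1_E$ has the required decay.
\end{proof}

\section{Bilateral decay on supporting sets}

\subsection{A duality lemma}

In the proofs of the positive results we may assume that $\wh\mu(0)=1$. Indeed, if $\wh\mu(n)=0$ for all $n\ge0$, then $E=\T$ by the F.~and M.~Riesz theorems, and we take $\nu=m$. Otherwise we choose $n_0\ge0$ with $\wh\mu(n_0)\ne0$ and replace $\mu$ by $e^{-in_0x}\mu/\wh\mu(n_0)$. This preserves each of our unilateral hypotheses.

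Let $\mathcal P$ denote the space of polynomials $u(x)=\sum_{n\ge1}u_ne^{inx}$.

\begin{lemma}\label{LEM:DUAL}
Let $\mu\in M(E)$ with $\wh\mu(0)=1$. Let $\K\subset\mathcal P$ be a nonempty convex set, membership of which depends only on the moduli $|u_n|$. Suppose that for some $\varepsilon>0$,
\begin{equation}\label{EQ:TEST}
\sum_{n\ge1}\bigl|\wh{e^{-\varepsilon u}}(n)\bigr|\,|\wh\mu(n)|\le\frac12,\qquad u\in\K .
\end{equation}
Then there is a probability measure $\nu$ on $E$ such that
\[
\sum_{n\ge1}|u_n|\,|\wh\nu(n)|\le B:=\frac{\log(2\|\mu\|)}{\varepsilon},\qquad u\in\K .
\]
\end{lemma}

\begin{proof}
Let $u\in\K$ and $F=e^{-\varepsilon u}$. The Fourier series of $F$ converges absolutely, $\wh F(0)=1$, and $\wh F(n)=0$ for $n<0$. Hence
\[
\|\mu\|\max_E|F|\ge\Bigl|\int\overline F\,d\mu\Bigr|=\Bigl|1+\sum_{n\ge1}\overline{\wh F(n)}\,\wh\mu(n)\Bigr|\ge\frac12 .
\]
This says that $\min_E\Re u\le B$.

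In the space of real continuous functions on $E$, the convex set $\{\Re u:u\in\K\}$ is therefore disjoint from the open convex set $\mathcal O=\{g:\min_Eg>B\}$. By the Hahn--Banach theorem there is a nonzero real measure $\nu$ on $E$ with
\[
\int\Re u\,d\nu\le\int g\,d\nu,\qquad u\in\K,\ g\in\mathcal O .
\]
Since $\mathcal O$ is stable under the addition of non-negative functions, $\nu$ is positive. Normalize it to have mass $1$, and let $g$ decrease to the constant $B$. We get $\Re\sum_n u_n\overline{\wh\nu(n)}\le B$ for all $u\in\K$. The arguments of the $u_n$ are at our disposal, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:LAW}(i)}

Assume that $\wh\mu(0)=1$ and $|\wh\mu(n)|\le Ce^{-M(n)}$ for $n\ge1$. We apply Lemma~\ref{LEM:DUAL} to
\begin{equation}\label{EQ:K}
\K=\Bigl\{u\in\mathcal P:\ \sum_{l\le n}|u_l|\le L(n)\ \text{ for all } n\ge1\Bigr\}.
\end{equation}

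\paragraph{Step 1. The cost of exponentiation}
Let $u\in\K$ and $s>0$. By \eqref{EQ:DOUBLING},
\[
\sum_{n\ge1}|u_n|e^{-n/s}=\int_0^\infty\Bigl(\sum_{n\le st}|u_n|\Bigr)e^{-t}\,dt\le\int_0^\infty L(st)e^{-t}\,dt\le cL(s),
\]
where $c=\int_0^\infty\max(1,t^\beta)e^{-t}\,dt$. The norm $\sum_{n\ge0}|\wh g(n)|e^{-n/s}$ is submultiplicative on analytic functions. Expanding $F=e^{-\varepsilon u}$ in powers of $u$, we obtain
\[
\sum_{n\ge1}|\wh F(n)|e^{-n/s}\le e^{c\varepsilon L(s)}-1 .
\]
Now take $s=\sigma_k$ and use Lemma~\ref{LEM:RATE}(b):
\[
\sum_{n\ge1}|\wh F(n)|\,|\wh\mu(n)|\le C\sum_{k\ge1}e^{1-k}\bigl(e^{c\varepsilon k}-1\bigr).
\]
The right side does not depend on $u$, and it tends to $0$ with $\varepsilon$. Hence \eqref{EQ:TEST} holds for some $\varepsilon>0$. Let $\nu$ and $B$ be given by Lemma~\ref{LEM:DUAL}.

\paragraph{Step 2. The decay of $\nu$}
Put $\omega(n)=\sup_{|l|\ge n}|\wh\nu(l)|$. As $\nu$ is real, we can choose $l_n\ge n$ with $|\wh\nu(l_n)|\ge\omega(n)/2$. For each $N$ the polynomial
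\[
u(x)=\sum_{n=1}^N\bigl(L(n)-L(n-1)\bigr)e^{il_nx}
\]
belongs to $\K$, because only terms with $n\le l$ contribute to the frequencies up to $l$. Therefore
\[
\sum_{n\ge1}\bigl(L(n)-L(n-1)\bigr)\omega(n)\le2B,
\]
which is \eqref{EQ:LAW}. For $n>N$, the part of this series beyond $N$ is at least $(L(n)-L(N))\omega(n)$. Letting first $n$ and then $N$ tend to infinity gives $L(n)\omega(n)\to0$. \qed

\medskip
The same argument applies to majorants with no regularity at all.

\begin{prop}\label{PROP:ANY}
Let $1\ge\Omega(n)\downarrow0$ be positive, and suppose that $E$ supports a nonzero measure with $\wh\mu(n)=O(\Omega(n))$ as $n\to+\infty$. Then $E$ supports a probability measure with
\[
\wh\nu(n)=o\Bigl(\frac1{\log(1/\Omega(|n|))}\Bigr).
\]
\end{prop}

\begin{proof}
Use the set \eqref{EQ:K} with $L(n)=\log(1/\Omega(n))$ for $n\ge1$ and $L(0)=0$. The coefficients $\wh F(1),\ldots,\wh F(n)$ of $F=e^{-\varepsilon u}$ depend only on $u_1,\ldots,u_n$. So their moduli add up to at most $\Omega(n)^{-\varepsilon}-1$, and
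\[
\sum_{n\ge1}|\wh F(n)|\Omega(n)=\int_0^1\sum_{\substack{n\ge1\\ \Omega(n)>t}}|\wh F(n)|\,dt\le\int_0^1(t^{-\varepsilon}-1)\,dt=\frac{\varepsilon}{1-\varepsilon}
\]
for $\varepsilon<1$. Thus \eqref{EQ:TEST} holds for small $\varepsilon$, and Step~2 is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:LAW}(ii)}

We remove periodic families of arcs, as in \cite{Kat,LP,BLM}, with parameters adapted to $L$. Since $\alpha<1/2$, we have $\beta<1$, and $s/L(s)\to\infty$ by \eqref{EQ:DOUBLING}.

\paragraph{Step 1. The set}
Fix $0<\eta<1$. For $j\ge1$ put
\[
\delta_j=\frac{\eta2^{-j}}{L(s_j)},\qquad N_j=\lfloor\delta_js_j\rfloor,\qquad\theta_j=\frac{N_j}{s_j}.
\]
Here $s_j$ is taken so large that $L(s_j)\ge1$, $N_j\ge j$, and $\varepsilon_n\le4^{-j}$ for all $n\ge N_j/2$. Note that $\delta_j/2\le\theta_j\le\delta_j$.

Let $U_j$ be the union of the $N_j$ open arcs of length $2/s_j$ centred at the points $2\pi l/N_j$, and let $E=\T\setminus\bigcup_jU_j$. Since $m(U_j)\le\delta_j$, we have $m(E)\ge1-\eta$.

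\paragraph{Step 2. Unilateral decay}
On one of the arcs $J$ of $U_j$, the distance $d$ to $E$ is at least the distance to the endpoints of $J$. By \eqref{EQ:DOUBLING},
\[
\int_JL(2/d(x))\,dx\le2L(s_j)\int_0^{1/s_j}\Bigl(\frac2{s_jt}\Bigr)^\beta dt=\frac{2^{1+\beta}}{1-\beta}\,\frac{L(s_j)}{s_j}.
\]
Moreover $\sum_jN_jL(s_j)/s_j\le\sum_j\delta_jL(s_j)=\eta$. So Lemma~\ref{LEM:ENTROPY} provides the function $f$.

\paragraph{Step 3. Bilateral uniqueness}
The function
\[
\varphi_j(x)=\frac{2\pi}{\theta_j}\sum_{l\in\Z}\kappa\bigl(s_j(x-2\pi l/N_j)\bigr)
\]
vanishes on $E$ and has spectrum in $N_j\Z$. Its coefficients are
\[
\wh\varphi_j(nN_j)=\int_\R\kappa(t)e^{-in\theta_jt}\,dt .
\]
Thus $\wh\varphi_j(0)=1$ and $|\wh\varphi_j(nN_j)|\le C(1+|n|\theta_j)^{-2}$.

Suppose that $\nu\in M(E)$ satisfies $\wh\nu(n)=O(\varepsilon_{|n|}/L(|n|))$, and fix $n_0\in\Z$. Then
\[
0=\int\varphi_j(x)e^{-in_0x}\,d\nu(x)=\wh\nu(n_0)+\sum_{n\ne0}\wh\varphi_j(nN_j)\,\wh\nu(n_0-nN_j).
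\]
For large $j$ we have $|n_0-nN_j|\ge|n|N_j/2$ for all $n\ne0$, and \eqref{EQ:DOUBLING} gives
\[
\frac1{L(|n|N_j/2)}\le\frac{2\bigl(1+(|n|\theta_j)^{-\beta}\bigr)}{L(s_j)} .
\]
With constants independent of $j$, it follows that
\[
|\wh\nu(n_0)|\le\frac{C4^{-j}}{L(s_j)}\sum_{n\ge1}\frac{1+(n\theta_j)^{-\beta}}{(1+n\theta_j)^2}
\le\frac{C4^{-j}}{\theta_jL(s_j)}\int_0^\infty\frac{1+t^{-\beta}}{(1+t)^2}\,dt\le C'2^{-j}.
\]
Hence $\wh\nu(n_0)=0$ for every $n_0$, and $\nu=0$. \qed

\subsection{Proof of Theorem~\ref{THM:HARDY}}

We may assume that $q\ge2$ and $\wh\mu(0)=1$. Put $p=q/(q-1)$ and
\[
\K=\Bigl\{u\in\mathcal P:\ \sum_{n\in\Lambda}|u_n|\le\log(1+\#\Lambda)\ \text{ for all finite }\Lambda\Bigr\}.
\]
Given $u\in\K$, list its terms in order of decreasing modulus. For $l\ge0$, let $u^{(l)}$ be the sum of those in positions $2^l,\ldots,2^{l+1}-1$. The coefficients of $u^{(l)}$ are at most $(l+1)2^{-l}$ in modulus. Therefore
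\[
\|u^{(l)}\|_{A_p}\le(l+1)2^{-l/q},\qquad\sum_{i\le l}\|u^{(i)}\|_{A_1}\le(l+1)\log2 .
\]
Young's inequality $\|gh\|_{A_p}\le\|g\|_{A_1}\|h\|_{A_p}$ gives $\|e^{g}-1\|_{A_p}\le\|g\|_{A_p}\exp\|g\|_{A_1}$. From the telescoping sum
\[
e^{-\varepsilon u}-1=\sum_{l\ge0}\exp\Bigl(-\varepsilon\sum_{i<l}u^{(i)}\Bigr)\bigl(e^{-\varepsilon u^{(l)}}-1\bigr)
\]
we then obtain
\[
\|e^{-\varepsilon u}-1\|_{A_p}\le\varepsilon\sum_{l\ge0}(l+1)2^{-l/q}\,2^{\varepsilon(l+1)} .
\]
The right side tends to $0$ with $\varepsilon$. By H\"older's inequality, \eqref{EQ:TEST} holds for small $\varepsilon$, and Lemma~\ref{LEM:DUAL} yields a probability measure $\nu$ on $E$.

For distinct positive integers $n_1,\ldots,n_N$, the polynomial $\sum_{k\le N}\log(1+1/k)e^{in_kx}$ lies in $\K$. Since $\log(1+1/k)\ge1/(2k)$, we conclude that $\sum_k|\wh\nu(n_k)|/k\le2B$. \qed

\section{Asymmetric sets beyond the entropy barrier}

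\subsection{Two building blocks}

For $0<r\le1$ we write
\[
[g]_r=\sum_{n\in\Z}|\wh g(n)|^r .
\]
This quantity is finite for smooth $g$. It is subadditive and submultiplicative, and it is unchanged when $g(x)$ is replaced by $g(Nx-y)$ with $N$ a positive integer.

The first block is an anti-analytic function which agrees, on a short arc, with a very small function of short period.

\begin{lemma}\label{LEM:BLOCK}
Let $0<r,\tau\le1$ and $\delta>0$. For every sufficiently large integer $k$ there are $H,\Psi\in C^\infty(\T)$ such that:
\begin{enumerate}
\item[(a)] $\wh H(0)=1$, $\wh H(n)=0$ for $n>0$, and $|H|\le e^\tau$;
\item[(b)] $\Psi$ has period $2\pi/k$, $|\Psi|\le\delta$, and $[\Psi]_r\le\delta$;
\item[(c)] $H=\Psi$ on $[-1/k,1/k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=1-1/k$ and
\[
H(y)=\exp\Bigl(\tau-\tau\,\frac{1+be^{-iy}}{1-be^{-iy}}\Bigr).
\]
The real part of the fraction is $(1-b^2)/|1-be^{-iy}|^2$. It is positive, so (a) holds. For $|y|\le2/k$ it is at least $k/9$. The derivative of order $l\ge1$ of the exponent is bounded by $C_lk^{l+1}$. Hence, for every $l\ge0$,
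\[
|H^{(l)}(y)|\le C_l'k^{2l}e^{-\tau k/9},\qquad|y|\le2/k .
\]
Fix a smooth function $\chi$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define $\psi\in C^\infty(\T)$ by $\psi(t)=\chi(t)H(t/k)$ for $|t|\le\pi$. As $k\to\infty$, the function $\psi$ tends to $0$ in $C^l(\T)$ for every $l$. Taking $l>1/r$ shows that $[\psi]_r\to0$. So $\Psi(y)=\psi(ky)$ satisfies (b) and (c) for large $k$.
\end{proof}

The second block is a partition of unity whose pieces carry functions with no large coefficients apart from the mean.

\begin{lemma}\label{LEM:PART}
For every $k\ge2$ there is a constant $C_k$ with the following property. For each $\lambda\ge1$ there are non-negative $v_l,w_l\in C^\infty(\T)$, $0\le l<k$, such that
\[
\sum_lv_l=1,\qquad v_l=1\ \text{ on }\{w_l>0\},\qquad w_l\le C_k,\qquad\|w_l-1\|_{A_\infty}\le C_k\lambda^{-1/3}.
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $V_0,\ldots,V_{k-1}$ on $\T$ such that each $V_l$ equals $1$ on some arc. Let $W_l\ge0$ be a smooth function of mean $1$ supported in that arc. Put
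\[
v_l(x)=V_l(\lambda\cos x),\qquad w_l(x)=W_l(\lambda\cos x).
\]
Only the last estimate needs proof. The circle is a union of four arcs, on each of which the second or the third derivative of $t\cos x-nx$ has modulus at least $|t|/\sqrt2$. Van der Corput's lemma \cite[Chapter~VIII]{St} therefore gives $\|e^{it\cos x}\|_{A_\infty}\le C|t|^{-1/3}$ for $|t|\ge1$. Apply this to each term of
\[
w_l(x)-1=\sum_{n\ne0}\wh{W_l}(n)e^{in\lambda\cos x},
\]
and use $\|W_l\|_{A_1}<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:ASYM}}

\paragraph{Step 1. One stage of the construction}
Let $H,\Psi$ and $v_l,w_l$ be given by the two lemmas, with the same $k$. Put $y_l=2\pi l/k$, and let $J_l\subset\T$ be the open arc of length $2/k$ centred at $y_l$. For a positive integer $N$ define
\begin{align*}
g(x)&=\sum_lv_l(x)H(Nx-y_l)-\Psi(Nx),\\
U&=\bigcup_l\{x:\ w_l(x)>0,\ Nx\in J_l\}.
\end{align*}
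If $x$ lies in the $l$-th set of this union, then $v_l(x)=1$ and the other functions of the partition vanish at $x$. Since $\Psi$ has period $2\pi/k$, we get $g(x)=(H-\Psi)(Nx-y_l)=0$. Thus $g$ vanishes on the open set $U$.

The sets $\{w_l>0\}$ are disjoint, and $1_{J_l}(Nx)$ tends weakly to $1/(\pi k)$ as $N\to\infty$. Hence
\begin{equation}\label{EQ:MEASURE}
m(U)\le1/k\qquad\text{for all large }N .
\end{equation}

Next let $F$ be any smooth function. Then
\[
F(x)g(x)-F(x)=\sum_lF(x)v_l(x)\,(H-1)(Nx-y_l)-F(x)\Psi(Nx).
\]
The function $(H-1)(Nx-y_l)$ has only frequencies at most $-N$. So only the frequencies $n\ge N$ of $Fv_l$ contribute to the non-negative frequencies of the product, and
\begin{equation}\label{EQ:INCREMENT}
\sum_{n\ge0}\bigl|\wh{Fg}(n)-\wh F(n)\bigr|^r\le[H]_r\sum_l\sum_{n\ge N}\bigl|\wh{Fv_l}(n)\bigr|^r+[F]_r[\Psi]_r .
\end{equation}
The first term on the right tends to $0$ as $N\to\infty$.

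Finally, we define a test function. Let $\kappa_k\in C^\infty(\T)$ be given by $\kappa_k(y)=2\pi\kappa(ky)$ for $|y|\le\pi$, and put
\[
\varphi(x)=\sum_lw_l(x)\kappa_k(Nx-y_l).
\]
This function vanishes off $U$. Write $\varphi=S+R$, where
\[
S(x)=\sum_l\kappa_k(Nx-y_l),\qquad R(x)=\sum_l(w_l(x)-1)\kappa_k(Nx-y_l).
\]
The terms of $S$ have disjoint supports and mean $1/k$. Therefore
\begin{equation}\label{EQ:S}
\wh S(0)=1,\qquad|S|\le2\pi\|\kappa\|_\infty,\qquad \wh S(n)=0\ \text{ for } n\notin N\Z .
\end{equation}
By Lemma~\ref{LEM:PART} and Young's inequality there is a constant $D_k$, independent of $\lambda$ and $N$, such that
\begin{equation}\label{EQ:R}
\|R\|_{L^2}\le D_k,\qquad\|R\|_{A_\infty}\le\|\kappa_k\|_{A_1}\sum_l\|w_l-1\|_{A_\infty}\le D_k\lambda^{-1/3}.
\end{equation}

\paragraph{Step 2. Choice of parameters}
Fix $0<\eta<1$ and put $f_0=1$. Suppose that $f_{j-1}\in C^\infty(\T)$ has been constructed. We carry out Step~1 with $r=1/j$ and $\tau=\tau_j=\eta2^{-j}$, and choose the remaining parameters in the following order.
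\begin{enumerate}
\item By Lemma~\ref{LEM:BLOCK}, take $k\ge1/\tau_j$ so large that $|\Psi|\le\tau_j$ and $[f_{j-1}]_r[\Psi]_r\le\tau_j/2$.
\item Take $n_j\ge j$ with $D_k\gamma_{n_j}\le1/j$.
\item Take $\lambda\ge1$ with $n_jD_k\lambda^{-1/3}\le1/j$.
\item Take $N=N_j\ge j$ so large that \eqref{EQ:MEASURE} holds and that the first term on the right of \eqref{EQ:INCREMENT}, with $F=f_{j-1}$, is at most $\tau_j/2$.
\end{enumerate}
Denote the resulting objects by $g_j,U_j,\varphi_j,S_j,R_j$, and put $f_j=f_{j-1}g_j$. Then $|g_j|\le e^{\tau_j}+\tau_j\le e^{2\tau_j}$, and
\begin{equation}\label{EQ:STEP}
\sum_{n\ge0}\bigl|\wh{f_j}(n)-\wh{f_{j-1}}(n)\bigr|^{1/j}\le\tau_j .
\end{equation}
Let $E=\T\setminus\bigcup_jU_j$. This set is compact, and $m(E)\ge1-\sum_j\tau_j=1-\eta$.

\paragraph{Step 3. The unilateral estimate}
Since $|f_j|\le e^{2\eta}$, a subsequence of $\{f_j\}$ converges weak-$*$ to some $f\in L^\infty(\T)$. For $j\ge i$ the function $f_j$ vanishes on $U_i$, so $f$ is supported on $E$.

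All terms in \eqref{EQ:STEP} are less than $1$. The inequality therefore remains true with any exponent $r\ge1/j$. Summing over $j>J$ gives
\[
\sum_{n\ge0}\bigl|\wh f(n)-\wh{f_J}(n)\bigr|^r\le\eta,\qquad J\ge0,\quad\frac1{J+1}\le r\le1 .
\]
The case $J=0$, $r=1$ shows that $|\wh f(0)-1|\le\eta$, so $f\ne0$. Since each $f_J$ is smooth, the general case gives (i).

\paragraph{Step 4. Bilateral uniqueness}
Let $\nu\in M(E)$ satisfy $e_n(\nu)\le C\gamma_n$ for large $n$. Then $\wh\nu\in\ell^2$. Since $\varphi_j$ vanishes on $E$,
\[
\int S_j\,d\nu+\int R_j\,d\nu=0 .
\]
By \eqref{EQ:S}, the functions $S_j$ tend weakly to $1$ in $L^2$. So the first integral tends to $\wh\nu(0)$. The second equals $\sum_n\wh{R_j}(-n)\wh\nu(n)$. We separate the $n_j$ largest coefficients of $\nu$ and apply the Cauchy--Schwarz inequality to the rest. By \eqref{EQ:R} and the choice of $n_j$ and $\lambda$, for large $j$,
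\[
\Bigl|\int R_j\,d\nu\Bigr|\le n_j\|R_j\|_{A_\infty}\|\nu\|+\|R_j\|_{L^2}\,e_{n_j}(\nu)\le\frac{\|\nu\|+C}{j}.
\]
Hence $\wh\nu(0)=0$. Multiplying $\nu$ by a character changes neither its support nor the numbers $e_n(\nu)$. So every coefficient of $\nu$ vanishes, which proves (ii). \qed

\subsection{Proof of Corollary~\ref{COR:ALL}}

We show that the convergence of any of the three series gives a bound for $e_n$ whose rate depends only on $\Phi$, $\rho$ and $\vartheta$. The constants below may depend on the measure or the set.

Suppose that $\sum\Phi(|\wh\nu(l)|)<\infty$. Then $\wh\nu\in\ell^2$. For large $n$, all coefficients other than the $n$ largest have modulus at most $\|\wh\nu\|_{\ell^2}\,n^{-1/2}\le n^{-1/4}$. Hence
\[
e_n(\nu)^2\le Ca_n,\qquad a_n=\sup_{0<t\le n^{-1/4}}\frac{t^2}{\Phi(t)} .
\]
Suppose that $\sum\rho(|l|)|\wh\nu(l)|^2<\infty$. Discarding the frequencies $|l|<n/3$, we get for $n\ge3$
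\[
e_n(\nu)^2\le Cb_n,\qquad b_n=\sup_{l\ge n/3}\frac1{\rho(l)} .
\]

Finally, let $K$ be a nonempty compact set whose complementary arcs satisfy $\sum|I|\vartheta(|I|)<\infty$. At most $2\pi\sqrt n$ of these arcs are longer than $n^{-1/2}$. For $0<y\le1/n$ it follows that
\[
\sum_l|\wh{1_K}(l)|^2|1-e^{ily}|^2=m\bigl(K\triangle(K+y)\bigr)\le\sum_I\min(|I|,1/n)\le Cc_n,
\]
where
\[
c_n=n^{-1/2}+\sup_{0<t\le n^{-1/2}}\frac1{\vartheta(t)} .
\]
When $|l|\ge n/3$, the average of $|1-e^{ily}|^2$ over $0<y\le1/n$ is bounded below by a positive absolute constant. Hence $e_n(1_K\,dm)^2\le Cc_n$ for $n\ge3$.

The sequences $a_n$, $b_n$ and $c_n$ tend to $0$. The corollary now follows from Theorem~\ref{THM:ASYM} with $\gamma_n=(a_n+b_n+c_n)^{1/2}$. \qed

\end{document}
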